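\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G_h}
\newcommand{\Sh}{\mathbb S_h}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\rp}{\mathbb{RP}^\infty}
\newcommand{\Tw}{\mathcal P}
\newcommand{\gbar}{\bar\gamma}
\newcommand{\dbar}{\bar{\mathfrak d}}
\newcommand{\PP}{\mathfrak P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Ind}{Ind}
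\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Orientation orders at the prime 2]{The orientation order of the higher real $K$-theories at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher real $K$-theory $E_h^{hG}$ is usually not complex orientable, but it
orients some multiple of every complex vector bundle. We find the least such
multiple at the prime 2, for every height $h$ and every finite group $G$. It is
$2^{h+n-1}$, where $2^n>1$ is the exponent of a Sylow 2-subgroup of the part of
$G$ lying in the Morava stabilizer group.
\end{abstract}


\maketitle

\section{Introduction}

Let $E=E_h$ be the Lubin--Tate theory of the Honda formal group of height $h$
over $k=\F_{2^h}$. Its coefficients are
\[
E_*\cong W(k)[[u_1,\ldots,u_{h-1}]][u^{\pm1}],
\]
with $u_i$ in degree 0 and $u$ in degree 2. The Morava stabilizer group $\Sh$,
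and its extension $\GG$ by the Galois group of $k$, act on $E$ by $E_\infty$
maps \cite{GH}. The higher real $K$-theories are the spectra $E^{hG}$ for finite
$G\subset\GG$. By \cite{Hewett}, a nontrivial finite 2-subgroup of $\Sh$ is
either $C_{2^n}$ with $2^{n-1}\mid h$, or $Q_8$ with $h\equiv2\pmod 4$. Each of
them contains $C=\{\pm1\}$.

Let $\gamma$ be the tautological line bundle on $\cp$. The {\bf orientation
order} $\Theta(G)$ is the least $N>0$ for which $N\gamma$ is
$E^{hG}$-orientable. The first example, $E_1^{hC}$, is 2-complete $KO$. Here
$\Theta=2$, because $2\gamma$ is spin and $\gamma$ is not.

Kitchloo and Wilson \cite{KW} proved that $2^{h+1}$ copies of any real bundle
are orientable for the real Johnson--Wilson theory $ER(h)$. Bhattacharya and
Chatham \cite{BC} took up the problem of finding orientation orders. For the
group $C_p$ at height $f(p-1)$ they obtained the bound $p^{p^f-1}$ and
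conjectured the value $p^f$. Duan, Li and Shi \cite{DLS} bounded $\Theta(G)$ for
all finite $G$ at the prime 2. Their bound is doubly exponential in $h$: for
$C_{2^n}$ its base 2 logarithm is about $n2^{h+n-1}$.

We solve the problem completely at the prime 2.

\begin{thm}\label{main}
Let $G\subset\GG$ be finite, and let $2^n$ be the exponent of a Sylow 2-subgroup
of $G\cap\Sh$. If $n=0$ then $\Theta(G)=1$. Otherwise
\[
\Theta(G)=2^{h+n-1}.
\]
In particular $\Theta(C_{2^n})=2^{h+n-1}$ and $\Theta(Q_8)=2^{h+1}$.
\end{thm}

\begin{thm}\label{all}
The bundle $N\xi$ is $E^{hG}$-orientable for every complex vector bundle $\xi$
if and only if $N$ is a multiple of the number in theorem \ref{main}.
\end{thm}

\begin{remark}
The value $2^h$ for the group of order two is the one predicted in \cite{BC},
and that case is essentially the subject of \cite{KW}. The content of theorem
\ref{main} lies in the larger groups. Each step up a tower of cyclic groups
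doubles the orientation order, but the step from $C_4$ to $Q_8$ leaves it
unchanged. For example, the order is 64 for $E_4^{hC_8}$, and it is 128 for both
$E_6^{hC_4}$ and $E_6^{hQ_8}$.
\end{remark}

The only homotopy fixed point spectral sequence we need to know in full is the
one for $C$. Section \ref{prelim} collects what we use from the literature, and
section \ref{sketch} outlines the proof. The group $C$ is treated in section
\ref{secC}. The upper bounds are proved in sections \ref{secfilt} through
\ref{secQ}, and the lower bound in sections \ref{secTate} through
\ref{seckappa}. The pieces are put together in section \ref{secend}.

\section{Preliminaries}\label{prelim}

Group actions are Borel actions, so equivalences are detected on underlying
spaces and spectra. For a virtual representation $V$ we write
$\pi_V^GM=\pi_0F(S^V,M)^{hG}$. The Euler class $S^0\to S^V$ is $a_V$. The real
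regular representation is $\rho$, and $\bar\rho=\rho-1$. The sign representation
of a cyclic 2-group is $\sigma$.

The cofree spectrum on $E$ is a genuine equivariant commutative ring \cite{HM},
so there are multiplicative norms
\[
N_K^G:\pi_V^KE\lra\pi^G_{\Ind V}E .
\]
They take 0 to 0 and $a_V$ to $a_{\Ind V}$. The underlying class of a norm is,
up to sign, the product of the conjugates. A class in $\pi_V^GE$ is invertible
exactly when its underlying class is.

Let $\pic E$ be the Picard spectrum of $E$.

\begin{defn}
The group of {\bf twists} on a $G$-space $Y$ is
\[
\Tw_G(Y)=\pi_0F(Y_+,\pic E)^{hG}.
\]
\end{defn}

A twist is an equivariant local system of invertible $E$-modules. If $Y$ is
connected, a twist is zero exactly when it has an equivariant section that
generates one fibre. The groups $\Tw_G$ are part of a Borel cohomology theory,
so there are relative groups and transfers. The obstruction to extending a
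trivialization from $Y'$ to $Y$ lies in $\Tw_G(Y,Y')$.

A virtual $G$-bundle $\xi$ gives the twist $[\xi]=E\wedge S^\xi$. This
construction comes from a map of spectra $ko\to\pic E$, so
\begin{equation}\label{indtr}
\tr_K^G[\xi]=[\Ind_K^G\xi].
\end{equation}
We give $\cp$ and $\rp$ the trivial action and put $\gbar=\gamma-\C$. Then
$\Theta(G)$ is the order of $[\gbar]$ in $\Tw_G(\cp)$.

\begin{lemma}\label{sylow}
If $S$ is a Sylow 2-subgroup of $G_0=G\cap\Sh$, then $\Theta(G)=\Theta(S)$.
\end{lemma}

\begin{proof}
An orientation for $G$ restricts to one for $S$. Conversely, let $U$ be a Thom
class for $E^{hS}$ that restricts to 1 on a fibre. Choose $c\in W(k)$ so that
the trace of $c^{|S|}$ under the Galois group $G/G_0$ is a unit. On a fibre, the
underlying class of $\tr_S^G(N_1^S(c)\,U)$ is this trace times the odd number
$[G_0:S]$. So it is a Thom class.
\end{proof}

From now on all groups are 2-subgroups of $\Sh$.

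\begin{lemma}\label{sphere}
Suppose $a_V=0$ in $\pi^G_{-V}E$. If $L\in\Tw_G(\cp)$ vanishes at the base point
and on $S(V)\times\cp$, then $L=0$.
\end{lemma}

\begin{proof}
The fibre of $E\to F(S(V)_+,E)$ maps to $E$ by $a_V$. Hence there is an
equivariant $E$-linear retraction $r:F(S(V)_+,E)\to E$. Take a trivialization
$s$ of $L$ on $S(V)\times\cp$. After multiplying it by a unit on $S(V)$, we may
assume that over the base point it is pulled back from a generator $s_0$. Then
$r(s)$ is an equivariant section of $L$ on $\cp$ whose value at the base point
is $s_0$.
\end{proof}

\begin{fact}[Hahn and Shi \cite{HS}]\label{hs}
The $C$-spectrum $E$ is Real oriented, and $\pi_0^CE\to E_0$ is onto. The
$RO(C)$-graded homotopy fixed point spectral sequence starts from
\[
E_0[\bar u^{\pm1},u_{2\sigma}^{\pm1},a_\sigma]/(2a_\sigma),
\qquad |\bar u|=\rho,\quad |u_{2\sigma}|=2-2\sigma .
\]
The classes $\bar u^{\pm1}$ and $a_\sigma$ are permanent cycles. For a suitable
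choice of the $u_l$, and with $u_h=1$, all differentials follow from
\[
d_{2^{l+1}-1}\big(u_{2\sigma}^{2^{l-1}}\big)
=u_l\,\bar u^{2^l-1}a_\sigma^{2^{l+1}-1},\qquad 1\le l\le h .
\]
\end{fact}

Let $\nu(i)$ be the minimum of $h$ and the 2-adic valuation of $i$. Let
$I_\nu=(u_1,\ldots,u_\nu)\subset E_0/2$, so $I_0=0$ and $I_h=E_0/2$. For $s>0$,
the coefficients of $\bar u^wu_{2\sigma}^ia_\sigma^s$ on the last page form the
module
\begin{equation}\label{einf}
I_{\nu(i)}\big/\big(u_l : l\le\nu(i),\ 2^{l+1}-1\le s\big).
\end{equation}

\begin{lemma}\label{hscor}
We have $a_\sigma^{2^{h+1}-1}=0$ and $\pi^C_{-1}E=\pi^C_{-2}E=0$. The twist
$[2\sigma-2]\in\Tw_C(\mathrm{pt})$ has order $2^h$.
\end{lemma}

\begin{proof}
The module \eqref{einf} is zero for $s\ge2^{\nu(i)+1}-1$. This gives the first
claim. A monomial of integer degree has degree $4i+s$. If that degree is $-1$ or
$-2$, then $i<0$ and $s\ge2^{\nu(i)+2}-2$, which gives the second. Finally, a
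unit multiple of $u_{2\sigma}^i$ survives exactly when $2^h\mid i$.
\end{proof}

\begin{fact}[Heard, Li and Shi \cite{HLS}]\label{hls}
The group $\Tw_C(\mathrm{pt})$, which is the Picard group of $E^{hC}$, is cyclic.
\end{fact}

Fix a 2-typical Real orientation of $E$, using the Real Quillen idempotent
\cite{HK}. Let $K$ be a nontrivial cyclic group with generator $g$. The
orientation gives a ring map to $E$ from the 2-localization of
$MU^{((K))}=N_C^KMU_\R$. Hill, Hopkins and Ravenel define classes
$\bar r_i\in\pi^C_{i\rho}MU^{((K))}$ in \cite[Section 5.4]{HHR}. Their
underlying images $r_i\in E_{2i}$ are the coefficients of the strict isomorphism
$t+\sum r_it^{i+1}$ between the formal group laws of the orientation and of its
conjugate by $g$. Put $\dbar_m=N_C^K\bar r_{2^m-1}$.

\begin{fact}[Hill, Hopkins and Ravenel \cite{HHR}]\label{hhr}
The following hold in the $K$-equivariant homotopy of $MU^{((K))}$, and
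therefore of $E$.
\begin{enumerate}
\item The transfer of 1 from the subgroup of index two is 2.
\item $a_\sigma^{2^m}a_{\bar\rho}^{2^m-1}\,\dbar_m=0$.
\item There is a class of degree $(2^m-1)\rho+2^{m+1}(1-\sigma)$ with the same
underlying class as $\dbar_m$.
\end{enumerate}
\end{fact}

Part (1) holds because $\underline\pi_0$ is the constant Mackey functor, by the
Slice Theorem. Part (3) is \cite[Corollary 9.13]{HHR}. By
\cite[Theorem 9.9]{HHR}, the class in (2) is a boundary in the slice spectral
sequence. It lies in $\pi_{2^m-1}^K(S^{2^m\sigma}\wedge MU^{((K))})$, and the
slices of dimension greater than $(2^m-1)|K|$ are $2^m$-connective. So it is
zero in homotopy.

\begin{lemma}\label{unit}
Let $\PP$ be a prime of $E_0$ containing 2, at which the formal group has height
$h'$. Suppose $K$ is cyclic of order $2^j\ge 2$ and acts as the identity on
$E_0$ modulo $\PP$. Then $m=h'/2^{j-1}$ is an integer, and the underlying class
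of $\dbar_m$ is nonzero modulo $\PP$.
\end{lemma}

\begin{proof}
Over the residue field of $\PP$, the generator $g$ gives an automorphism $\psi$
of the formal group with $\psi^{2^{j-1}}=-1$. Thus $(\psi-1)^{2^{j-1}}$ is a
unit times 2, and $\psi-1$ has height $m$. It follows that
$\psi(t)=t+ct^{2^m}+\cdots$ with $c\ne0$. So $r_{2^m-1}$ is nonzero modulo
$\PP$, and so are its conjugates under $K$.
\end{proof}

\begin{lemma}\label{asigma}
If $G=C_{2^n}$ and $h=2^{n-1}m$, then $a_\sigma^{2^n(2^m-1)+1}=0$ in the
$G$-equivariant homotopy of $E$.
\end{lemma}

\begin{proof}
Lemma \ref{unit} at the maximal ideal shows that $\dbar_m$ is invertible. The
representation $\bar\rho$ is the sum of $\sigma$ and some nontrivial complex
characters $\chi$. For each $\chi$, a suitable power map $S^\chi\to S^{2\sigma}$
is equivariant and shows that $a_\chi$ divides $a_\sigma^2$. So $a_{\bar\rho}$
divides $a_\sigma^{2^n-1}$. Now use fact \ref{hhr}(2).
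\end{proof}

\section{A sketch of the approach}\label{sketch}

For the group $C$, we show that a twist on $\cp$ is determined by its values at
two homotopy fixed points. This gives $\Theta(C)=2^h$.

For a cyclic group $G$ with index two subgroup $H$, we write
\[
2=(1+\sigma)+(1-\sigma).
\]
The first term is induced from $H$. The second is trivial on $H$, and we show
that multiplying it by 2 nearly doubles its filtration. It therefore dies early.
This is close in spirit to the squaring of Thom classes in \cite{KW}. The use of
a vanishing Euler class to end the process is related to the use of vanishing
lines in \cite{DLS}.

For $Q_8$, induction from subgroups gives only the bound $2^{h+2}$. To remove
the last factor of 2 we identify $2^{h-1}[\gbar]$, for the group $C$, with the
twist attached to a class in ordinary mod 2 cohomology. Twists of this kind were
introduced by Sati and Westerland \cite{SW}. The transfer of that cohomology
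class to $Q_8$ is zero.

For the lower bound, an orientation of $N\gamma$ makes the Tate spectrum
$(\tau_{\ge0}E)^{tG}$ periodic with period $2N$. Its homotopy groups usually
have infinite length. However, they are $2^h$-periodic away from the closed
point, and this is enough to define an average Euler characteristic in $\Q/\Z$.
We show that it has order $|G|$, which forces the period to be long. Euler
characteristics and relations between the fixed points for different subgroups
were used by Carrick and Hill \cite{CH}, for connective theories and for a
different purpose.

\section{Computing twists for the group of order two}\label{secC}

The $C$-space $\rp$ has two distinguished homotopy fixed points, the maps
$EC\to\rp$ classifying the lines 1 and $\sigma$. Complexification gives two for
$\cp$. So $(\rp)^r$ and $(\cp)^r$ each have $2^r$ of them. We call these the
{\bf special points}.

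\begin{prop}\label{detect}
A twist in $\Tw_C((\rp)^r)$ or $\Tw_C((\cp)^r)$ that vanishes at all the special
points is zero.
\end{prop}

\begin{proof}
We start with the real case. Put $W=(\rp)^{r-1}$. By induction we may assume
that the twist $L$ on $W\times\rp$ vanishes on both special copies of $W$.

The $E_0$-module $E^0(W)$ has a finite basis of monomials in the Euler classes
of the complexified tautological lines. These lines are Real bundles. Using
$\bar u$ to move their Euler classes to degree 0, we see that $F(W_+,E)$ is
equivariantly a finite sum of copies of $E$. By fact \ref{hs} and lemma
\ref{hscor}, the map $\pi_0^CF(W_+,E)\to E^0(W)$ is onto, and
\begin{equation}\label{gap}
\pi^C_{j\rho-1}F(W_+,E)=\pi^C_{j\rho-2}F(W_+,E)=0\quad\text{for all }j.
\end{equation}

Replace $\rp$ by the equivalent $C$-space of real lines in $\infty\rho$, and
filter it by
\[
P(\rho)\subset P(\rho+1)\subset P(2\rho)\subset P(2\rho+1)\subset\cdots .
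\]
The first stage consists of the two special points and one free 1-cell. Choose
trivializations over the two points. The obstruction to extending them over the
1-cell is a unit of $E^0(W)$. This unit lifts to an equivariant unit, so we can
remove it by changing one of the two choices.

The later filtration quotients are the spheres $S^V$ with $V=j\rho$ or
$V=j\rho+\sigma$ and $j\ge1$. For these, $S^{V-1}$ is a connected space. The
component of 1 in the units of a ring spectrum is naturally equivalent to the
component of 0 in its zeroth space. Hence the obstruction group
$\pi_V^CF(W_+,\pic E)$ is in bijection with $\pi^C_{V-1}F(W_+,E)$, which is zero
by \eqref{gap}. The trivialization extends over every stage, and $L=0$.

For the complex case we change one factor at a time. It is enough to show that
\[
\Tw_C(W\times\cp)\lra\Tw_C(W\times\rp)
\]
is injective when $W$ is a product of copies of $\rp$ and $\cp$. Let $Y\to\cp$
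be the projective bundle of the Real bundle $\gamma\otimes_\R\C$. Its fibre is a
2-sphere, on which $C$ exchanges two hemispheres. The equators form the real
projective bundle of $\gamma$, which is $\rp$. The quotient $Y/\rp$ is $C_+$
smashed with the Thom space of a plane bundle on $\cp$, so it has free cells in
positive even dimensions only. Since $E^*(W)$ is even, a twist $L$ that is
trivial on $W\times\rp$ has a trivialization $s$ on $W\times Y$.

Let $y$ be the Real Euler class of the tautological line on $Y$, moved to degree
0. The classes 1 and $y$ form a basis for the cohomology of each fibre. So
$s=s_0+s_1y$ for equivariant sections $s_0,s_1$ of $L$ over $W\times\cp$.
Restricting to a point of $W\times Y$ and forgetting the action, we see that
$s_0$ generates a fibre.
\end{proof}

\begin{prop}\label{C2}
$\Theta(C)=2^h$.
\end{prop}

\begin{proof}
The values of $[\gbar]$ at the special points are 0 and $[2\sigma-2]$. Apply
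proposition \ref{detect} and lemma \ref{hscor}.
\end{proof}

\section{The filtration}\label{secfilt}

In this section and the next, $G=C_{2^n}$ with $n\ge2$, the subgroup of index
two is $H$, and $h=2^{n-1}m$.

\begin{defn}
Let $F^t$ be the kernel of $\Tw_G(\cp)\to\Tw_G(S(t\sigma)\times\cp)$.
\end{defn}

We need the truncated logarithm.

\begin{fact}[Mathew and Stojanoska {\cite[Section 5]{MS}}]\label{log}
For $i\ge2$ there is an equivalence of spectra
$\tau_{[i,2i-1]}gl_1R\simeq\tau_{[i,2i-1]}R$, functorial in the $E_\infty$ ring
$R$.
\end{fact}

\begin{lemma}\label{double}
$2F^t\subset F^{2t-1}$ for $t\ge3$.
\end{lemma}

\begin{proof}
The group $\Gamma=G/H$ acts on
\[
P=F(\cp_+,\pic E)^{hH}\qquad\text{and}\qquad R=F(\cp_+,E)^{hH}.
\]
We have $\pi_0P^{h\Gamma}=\Tw_G(\cp)$ and $\tau_{\ge1}P=\Sigma gl_1R$.

The sphere $S(t\sigma)$ is the $(t-1)$-skeleton of $E\Gamma$. Restriction to it
is therefore zero on $\pi_0(\tau_{\ge t}P)^{h\Gamma}$ and injective on
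$\pi_0(\tau_{<t}P)^{h\Gamma}$. It follows that $F^t$ is the image of
$\pi_0(\tau_{\ge t}P)^{h\Gamma}$. So it is enough to show that 2 annihilates
\[
\pi_0(\tau_{[t,2t-2]}P)^{h\Gamma}\cong\pi_{-1}M^{h\Gamma},
\qquad M=\tau_{[t-1,2t-3]}R .
\]
The isomorphism here is fact \ref{log}.

The group on the right is a module over
$\pi_0(\tau_{\ge0}R)^{h\Gamma}=\pi_0R^{h\Gamma}$. In this ring $2=\tr(1)$, by
fact \ref{hhr}(1). Thus multiplication by 2 is restriction followed by transfer,
and it factors through $\pi_{-1}M=0$.
\end{proof}

\section{Computing the upper bound for $C_{2^n}$}\label{seccyc}

Put $\ell=[(1-\sigma)\otimes\gbar]\in\Tw_G(\cp)$.

\begin{prop}\label{ell}
$2^{h+n-3}\ell=0$.
\end{prop}

\begin{proof}
By lemmas \ref{sphere} and \ref{asigma}, we must show that $2^{h+n-3}\ell$ lies
in $F^{2^n(2^m-1)+1}$. Since $\widetilde K(\mathbb{RP}^3)=\Z/2$, the class
$2(1-\sigma)\otimes\C$ is zero on $S(4\sigma)$. So $2\ell\in F^4$, and lemma
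\ref{double} gives
\[
2^c\ell\in F^{3\cdot2^{c-1}+1},\qquad c\ge1 .
\]
With $c=h+n-3$, the inequality we need is
\[
3\cdot2^h\ge16(2^m-1).
\]
For $m\ge2$ it follows from $h\ge2m$ and
\[
3\cdot4^m-16(2^m-1)=(3\cdot2^m-4)(2^m-4)\ge0.
\]
For $m=1$ it holds when $h\ge4$.

This leaves $h=2$, $G=C_4$, $H=C$, where we need $2\ell\in F^5$. The class
$2(1-\sigma)\otimes\C$ on $\mathbb{RP}^4$ comes from
$\widetilde K(S^4)=\Z\{\beta^2\}$, where $\beta$ is the Bott class. Also
$S(5\sigma)/S(4\sigma)=G/C_+\wedge S^4$. So it is enough to show that the
$C$-equivariant twist of $\beta^2\otimes\gbar$ on $S^4\wedge\cp_+$ is zero.

By the stable splitting of a product, we may check this on
$S^2\times S^2\times\cp$. There it is the restriction of the twist of the
external product $\gbar\otimes\gbar\otimes\gbar$ on $(\cp)^3$. That twist is
zero at seven of the special points. At the eighth it is $4[2\sigma-2]$, which
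is zero because $h=2$. Proposition \ref{detect} finishes the proof.
\end{proof}

\begin{prop}\label{upper}
$\Theta(C_{2^n})$ divides $2^{h+n-1}$ for all $n\ge1$.
\end{prop}

\begin{proof}
The case $n=1$ is proposition \ref{C2}. Let $n\ge2$ and $N=2^{h+n-2}$. By
induction $N[\gbar]=0$ for $H$. By \eqref{indtr},
$N[(1+\sigma)\otimes\gbar]=0$ for $G$. Adding $N\ell=0$ gives $2N[\gbar]=0$.
\end{proof}

\section{Computing the upper bound for $Q_8$}\label{secQ}

\begin{fact}[Ravenel and Wilson \cite{RW}; see {\cite[Section 2]{HL}} for all primes]
\label{rw}
The $E$-algebra $D=L_{K(h)}(E\wedge K(\Z/2,h)_+)$ is even, and $\pi_0D$ is
\'etale of rank two over $E_0$. The cup product map $(\rp)^h\to K(\Z/2,h)$ is
injective on $E^0$.
\end{fact}

The augmentation splits $D$ as a product $E\times D'$, and the unit $E\to D'$ is
an equivalence. The splitting is unique, so it is preserved by any finite
$G\subset\Sh$. We get an equivariant $E_\infty$ map
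\[
\Sigma^\infty_+K(\Z/2,h)\lra D'\simeq E,
\]
with trivial action on the source. This is the higher root of unity of order two
of \cite{CSY}. As an element of $E^0(K(\Z/2,h))$ it is a unit $\omega\ne1$.

Its adjoint $\Sigma^hH\F_2\to gl_1E$ gives an equivariant map of spectra
$\Sigma^{h+1}H\F_2\to\pic E$. So we have natural homomorphisms
\[
\iota:H^{h+1}(Y_{hG};\F_2)\lra\Tw_G(Y)
\]
that commute with restriction and transfer. Let $z\in H^1(BC;\F_2)$ and
$x\in H^2(\cp;\F_2)$ be the generators.

\begin{prop}\label{iota}
$2^{h-1}[\gbar]=\iota(xz^{h-1})$ in $\Tw_C(\cp)$.
\end{prop}

\begin{proof}
Let $w_0,\ldots,w_h$ be the one dimensional generators for $(\rp)^{h+1}$, and
consider the twist $\iota(w_0w_1\cdots w_h)$. Forget the action and restrict to
$S^1\times(\rp)^h$. The result has clutching function $\omega(w_1\cdots w_h)$,
which is not 1 by fact \ref{rw}. So the twist is nonzero.

By proposition \ref{detect} it is nonzero at some special point. At a special
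point each $w_i$ becomes 0 or $z$. Therefore $\iota(z^{h+1})\ne0$. This element
has order two, so fact \ref{hls} and lemma \ref{hscor} give
\[
\iota(z^{h+1})=2^{h-1}[2\sigma-2].
\]
At the two special points of $\cp$ the class $x$ becomes 0 and $z^2$. Thus the
two twists in the statement agree at both, and proposition \ref{detect} applies
again.
\end{proof}

\begin{prop}\label{upperQ}
$\Theta(Q_8)$ divides $2^{h+1}$.
\end{prop}

\begin{proof}
Here $h\equiv2\pmod4$. The group theoretic transfer $Q_8\to C$ is
$g\mapsto g^4=1$, so $\tr_C^{Q_8}z=0$. The class $z^4$ is the restriction of the
top Stiefel--Whitney class of the quaternions. Hence $\tr_C^{Q_8}z^{h-1}=0$.
Applying the transfer to proposition \ref{iota}, we get
\[
2^{h-1}[\Ind_C^{Q_8}(1)\otimes\gbar]=0 .
\]

Let $Z_1,Z_2,Z_3$ be the cyclic subgroups of order four. Proposition \ref{ell}
with $n=2$ gives
\[
2^{h-1}[\Ind_{Z_i}^{Q_8}(1-\sigma)\otimes\gbar]=0 .
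\]
Let $\sigma_i$ be the real character with kernel $Z_i$. For
$\{i,j,l\}=\{1,2,3\}$ we have
\[
\Ind_C^{Q_8}(1)=1+\sigma_1+\sigma_2+\sigma_3,\qquad
\Ind_{Z_i}^{Q_8}(1-\sigma)=1+\sigma_i-\sigma_j-\sigma_l .
\]
These four virtual representations add up to 4. So $2^{h+1}[\gbar]=0$.
\end{proof}

\section{Preliminaries for the lower bound}\label{secTate}

From here through section \ref{seckappa}, $G=C_{2^n}$ with $n\ge1$. Put
$e=\tau_{\ge0}E$. The Postnikov filtration gives the multiplicative Tate
spectral sequence
\[
\hat H^s(G;\pi_te)\Longrightarrow\pi_{t-s}e^{tG}.
\]
Call a representation $V$ {\bf free} if $G$ acts freely on $S(V)$. For such $V$,
the class $a_V$ induces an equivalence on Tate spectra.

\begin{lemma}\label{nilp}
There is an integer $c$ such that
$(\tau_{\ge t+c}E)^{tK}\to(\tau_{\ge t}E)^{tK}$ is zero on homotopy groups, for
all $t$ and all $K\subset G$.
\end{lemma}

\begin{proof}
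Take the free representation $V=(2^{h+1}-1)\Ind_C^G\sigma$ and let $c=\dim V$.
The norm of the relation in lemma \ref{hscor} is $a_V=0$. Since
$\pi_1(S^V\wedge\tau_{<-c}E)^{hG}=0$, this relation already holds in
$\tau_{\ge-c}E$. So $1\in\pi_0e^{tG}$ maps to zero in
$\pi_0(\tau_{\ge-c}E)^{tG}$. The map in the statement is multiplication by the
restriction of this element.
\end{proof}

We use the following graded rings, in which degree $j$ means topological degree
$2^hj$:
\[
T=\bigoplus_j\pi_{2^hj}\,e^{tG},\qquad
\bigoplus_j\hat H^{-2^hj}(G;E_0)=A[v^{\pm1}].
\]
Here $A=\hat H^0(G;E_0)$, and $v$ is a generator of $\hat H^{-2^h}(G;\Z)$.

\begin{defn}
Let $B\subset A[v^{\pm1}]$ be the image of the edge map from $T$. For a
$G$-equivariant $e$-module $M$, put
\[
\Pi_d(M)=\bigoplus_j\pi_{d+2^hj}\,M^{tG}.
\]
We call $M$ {\bf small} if every $\Pi_d(M)$ is a Noetherian graded $T$-module.
\end{defn}

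The kernel of $T\to B$ is a nilpotent ideal, by lemma \ref{nilp}. Small modules
are closed under shifts and cofibres.

\begin{lemma}\label{finite}\
\begin{enumerate}
\item For some power $q$ of 2, the ring $B$ contains $v^{\pm q}$ and $f^q$ for
all $f\in A$.
\item $B_0$ is a Noetherian local ring with residue field $k$, and $A$ is finite
over it.
\item The modules $G/K_+\wedge\tau_{\ge t}E$ are small for $t\ge0$ and
$K\subset G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By lemma \ref{nilp}, the differentials have bounded length. All groups in the
spectral sequence are annihilated by $|G|$. By the Leibniz rule, raising an even
class to the power $|G|$ lets it survive one more page. This proves (1).

The ring $E_0$ is finite over a power series ring over $W(k)$, whose variables
map to the lower coefficients of the polynomials $\prod_g(X-gu_i)$. So $E_0^G$
is a complete Noetherian local ring with residue field $k$, and $E_0$ is finite
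over it. The ring $A$ is a quotient of $E_0^G$, and it is nonzero because traces
lie in the maximal ideal. Since $k$ is perfect and 2 is nilpotent in $A$, the
ring $A$ is finite over the subring generated by its $q$-th powers. So it is
finite over $B_0$. The Eakin--Nagata theorem now gives (2).

For (3), lemma \ref{nilp} shows that the Postnikov filtration on each $\Pi_d$ is
finite. Its quotients are $B$-modules. They are subquotients of finitely
generated $A[v^{\pm1}]$-modules, and $A[v^{\pm1}]$ is finite over the Noetherian
ring $B_0[v^{\pm q}]$.
\end{proof}

\section{Periodicity away from the closed point}\label{seclocal}

The way we combine norms in the next proof comes from the proof of the
Periodicity Theorem in \cite{HHR}; see also \cite{DHL}.

\begin{prop}\label{local}
If $\pp$ is a nonmaximal prime of $B_0$, there is an $f\in B_0\setminus\pp$ with
$fv\in B_1$.
\end{prop}

\begin{proof}
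Choose a prime of $A$ over $\pp$, and a prime $\PP$ of $E_0$ over that. Then
$\PP$ contains 2 and is not maximal, so the height $h'$ at $\PP$ is less than
$h$. Let $K\subset G$ consist of the elements that act as the identity on $E_0$
modulo $\PP$. It contains $C$. Write $|K|=2^l$. By lemma \ref{unit}, $2^{l-1}$
divides both $h'$ and $h$. Therefore
\begin{equation}\label{drop}
h-h'\ge2^{l-1}\ge l .
\end{equation}

Let $V$ be an orientable virtual representation of dimension 0 of a subgroup
$L\subset K$. Call $V$ {\em admissible} if there are classes in $\pi_0^LE$ and
$\pi_V^LE$ whose underlying elements of $E_0$ agree up to sign and lie outside
$\PP$. Taking products shows that sums of admissible representations are
admissible. Taking norms shows the same for induced representations.

Let $K_j\subset K$ have order $2^j$, for $1\le j\le l$, and put
$m=h'/2^{j-1}$. Divide the two classes of fact \ref{hhr}(3) by
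$(N_C^{K_j}\bar u)^{2^m-1}$. Lemma \ref{unit} then shows that
$2^{m+1}(1-\sigma)$ is admissible for $K_j$. So is its multiple
$2^{h-l+1}(1-\sigma)$, by \eqref{drop}. Since
\[
\Ind_{K_j}^K(1-\sigma)=2\R[K/K_j]-\R[K/K_{j-1}],
\]
we have
\[
\Ind_C^K(1-\sigma)+\sum_{j=2}^l2^{j-2}\Ind_{K_j}^K(1-\sigma)
=2^{l-1}-\Ind_C^K\sigma .
\]
Multiplying by $2^{h-l+1}$, we find that $2^h-V'$ is admissible for a free
representation $V'$ of $K$.

Classes of virtual dimension 0 lift from $E$ to $e$. Pass to $e^{tK}$ and divide
by $a_{V'}$. The Euler class of $V'$ generates $\hat H^{2^h}(K;\Z)$. So, after
multiplying by an odd integer, we obtain
\[
\delta\in\pi_0e^{tK},\qquad\delta'\in\pi_{2^h}e^{tK},
\]
whose edge images are $b$ and $bv$ for one element $b\in E_0^K$ outside $\PP$.

For $y\in E_0$, the transfers to $G$ of $N_1^K(y)\delta$ and $N_1^K(y)\delta'$
have edge images $f$ and $fv$. Here $f$ is represented by an element of $E_0^G$
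that is congruent modulo $\PP$ to
\[
\sum_{g\in G/K}g(b)\,g(y)^{|K|}.
\]
By the definition of $K$, the ring maps $y\mapsto g(y)^{|K|}$ from $E_0$ to the
residue field of $\PP$ are distinct for distinct cosets. They are therefore
linearly independent. Since $b\notin\PP$, some $y$ makes the sum nonzero.
\end{proof}

Let $U$ be the complement of the closed point in $\operatorname{Spec}B_0$. The
proposition says that $v$ is a section of $B$ over $U$. It is invertible there
because $v^{-q}\in B$. Consequently every graded $B$-module $M$ has natural
isomorphisms
\begin{equation}\label{viso}
v^j:M_i|_U\lra M_{i+j}|_U .
\end{equation}

\section{Computing the Euler characteristic}\label{seckappa}

Let $M$ and $M'$ be finitely generated $B_0$-modules. An isomorphism
$\phi:M|_U\to M'|_U$ has an integer index, defined as follows. Write
$\phi=\beta\alpha^{-1}$, where $\alpha:L\to M$ and $\beta:L\to M'$ have kernels
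and cokernels of finite length. Then
\[
\ind\phi=\chi(\beta)-\chi(\alpha),
\]
where $\chi$ is the length of the cokernel minus the length of the kernel. The
index does not depend on the choices. It is additive for composites and for
short exact sequences.

For a finitely generated graded $B$-module $M$, let $c_j$ be the index of the
map $v^j:M_0|_U\to M_j|_U$ of \eqref{viso}. Since $v^q$ is a unit of $B$, the
sequence $c_j$ has period $q$.

\begin{defn}
$\displaystyle\kappa(M)=\frac1q\sum_{j=0}^{q-1}c_j\in\Q/\Z$.
\end{defn}

\begin{lemma}\label{kappa}\
\begin{enumerate}
\item $\kappa$ is additive on short exact sequences and is unchanged by shifting
the grading.
\item If $M$ is a graded $A[v^{\pm1}]$-module, then $\kappa(M)=0$.
\item If $B$ has a unit of degree $b$, then $b\,\kappa(M)=0$ for all $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $c_j$ is additive. A shift replaces $c_j$ by $c_{j+1}-c_1$, which changes
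the average by an integer. This proves (1). In (2), all the $c_j$ are zero.

For (3), let $w$ be the unit. Then $v^{-b}w$ is an automorphism of $M_j|_U$. Its
$q$-th power is a unit of $B_0$, so its index is zero. Since $w$ has index zero,
so does $v^b$. Thus $c_j$ has period $b$.
\end{proof}

A Noetherian graded $T$-module has a finite filtration by finitely generated
$B$-modules, because the kernel of $T\to B$ is nilpotent. We define its $\kappa$
to be the sum over the quotients. Any two such filtrations have equivalent
refinements, so this is well defined, and parts (1) and (3) of the lemma still
hold. For a small $e$-module $M$, put
\[
\kappa(M)=\sum_{d=0}^{2^h-1}(-1)^d\kappa(\Pi_d(M)).
\]
The module $\Pi_{d+2^h}$ is a shift of $\Pi_d$. So the long exact sequence shows
that $\kappa$ is additive on cofibre sequences. For $K\subset G$ we write
\[
\kappa_K=\kappa(G/K_+\wedge e).
\]

\begin{prop}\label{half}
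$\kappa_C=1/2$.
\end{prop}

\begin{proof}
We have $(G/C_+\wedge e)^{tG}=e^{tC}$. Its Tate spectral sequence is obtained
from fact \ref{hs} by inverting $a_\sigma$ and discarding the negative homotopy
groups of $E$. In integer degrees it starts from
\[
E_0/2\,[y,\mu^{\pm1}],\qquad y=\bar ua_\sigma,\quad\mu=u_{2\sigma}a_\sigma^{-2},
\]
with $y$ in degree 1 and $\mu$ in degree 2. The differentials send
$\mu^{2^{l-1}}$ to $u_ly^{2^l-1}$. The permanent cycles are the same as for $E$,
while the boundaries are only those whose source involves a nonnegative power of
$y$. So on the last page the coefficients of $y^w\mu^i$ form the module
\begin{equation}\label{tateinf}
I_{\nu(i)}\big/\big(u_l:l\le\nu(i),\ 2^l-1\le w\big).
\end{equation}
This is zero for $w\ge2^h-1$.

The class $v$ restricts to $\mu^{2^{h-1}}$. Fixing $w$ and the residue of $i$
modulo $2^{h-1}$ therefore gives a graded $B$-module. These modules are the
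quotients of the Postnikov filtrations on the $\Pi_d$.

If the residue is nonzero, then $\nu(i)$ is constant. The module is then an
$A[v^{\pm1}]$-module, and it contributes 0.

Suppose the residue is zero and $0\le w\le2^h-2$. Then $\nu(i)$ alternates
between $h$ and $h-1$, and the denominator in \eqref{tateinf} does not change.
Over $U$, the identification by $v$ is induced by the inclusion
$I_{h-1}\subset I_h$, whose cokernel is $k$. So the $c_j$ alternate between 0
and $\pm1$, and the module contributes $1/2$.

The number of contributions of the second kind is $2^h-1$, which is odd.
\end{proof}

\begin{prop}\label{step}
If $C\subset K'\subset K\subset G$ and $[K:K']=2$, then
$\kappa_{K'}=2\kappa_K$.
\end{prop}

\begin{proof}
For a finite $K$-spectrum $Z$, put $\kappa_K(Z)=\kappa(G_+\wedge_K(Z\wedge e))$.
We compute $\kappa_K(S^\rho)$ in two ways, where $\rho$ is the regular
representation of $K$.

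The unit $N_C^K\bar u$ gives a $K$-equivalence
$S^\rho\wedge e\simeq\tau_{\ge|K|}E$. This differs from $e$ by finitely many
Postnikov layers. The Tate homotopy of a layer is an $A[v^{\pm1}]$-module. So
lemma \ref{kappa}(2) gives $\kappa_K(S^\rho)=\kappa_K$.

On the other hand, $\rho$ is the sum of $1$, $\sigma$, and some nontrivial
complex characters $\chi$. The circle $S(\chi)$ has one orbit of 0-cells and one
orbit of 1-cells, both of the same type. So smashing with $S^\chi$ does not
change $\kappa_K(Z)$. The cofibre sequence $K/K'_+\to S^0\to S^\sigma$ now gives
\[
\kappa_K(S^\rho)=-\kappa_K(S^\sigma)=\kappa_{K'}-\kappa_K .\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
If $N[\gbar]=0$ in $\Tw_G(\cp)$, then $2^{h+n-1}$ divides $N$.
\end{prop}

\begin{proof}
Restricting to $C$ shows that $2^h$ divides $N$. Write $2N=2^hb$.

Let $\lambda$ be a faithful complex character of $G$. Pull back along the
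equivariant map $EG\to\cp$ that classifies $\lambda$. We get an equivariant
equivalence $S^{N\lambda}\wedge E\simeq\Sigma^{2N}E$, and then, by taking
connective covers, the same equivalence for $e$. Since $\lambda$ is free,
$e^{tG}$ has a unit of degree $2N$. So $B$ has a unit of degree $b$, and
$b\,\kappa_G=0$ by lemma \ref{kappa}(3).

Propositions \ref{half} and \ref{step} give $2^{n-1}\kappa_G=1/2$. Thus
$\kappa_G$ has order $2^n$, and $2^n$ divides $b$.
\end{proof}

\section{The orientation theorems}\label{secend}

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{sylow} we may assume that $G$ is a 2-subgroup of $\Sh$. If $G$ is
trivial, the result holds because $E$ is complex orientable. If $G=C_{2^n}$, it
follows from propositions \ref{upper} and \ref{lower}.

The only other possibility is $G=Q_8$, which has exponent 4. Restriction to a
cyclic subgroup of order four shows that $2^{h+1}$ divides $\Theta(Q_8)$.
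Proposition \ref{upperQ} gives equality.
\end{proof}

\begin{proof}[Proof of theorem \ref{all}]
Taking $\xi=\gamma$ shows that the condition is necessary. The converse is the
splitting principle, as in \cite{BC}. Suppose $\Theta(G)$ divides $N$. The
assignment $\xi\mapsto N[\xi-\dim\xi]$ is represented by an infinite loop map
\[
BU\lra\Omega^\infty(\pic E)^{hG}.
\]
This map is null on $\cp$, and hence on $\Omega^\infty\Sigma^\infty\cp$. By a
theorem of Segal \cite{Segal}, the map $\Omega^\infty\Sigma^\infty\cp\to BU$ has
a section. So the map is null on $BU$.
\end{proof}

\end{document}
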